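\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\CC{{\mathbb{C}}}\def\RR{{\mathbb{R}}}\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}\def\ZZ{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}\def\cB{{\mathcal{B}}}\def\cE{{\mathcal{E}}}
\def\cF{{\mathcal{F}}}\def\cG{{\mathcal{G}}}\def\cH{{\mathcal{H}}}
\def\cO{{\mathcal{O}}}\def\cP{{\mathcal{P}}}\def\cU{{\mathcal{U}}}
\def\lra{{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}

\title{Linear systems of square two, without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
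For a very general K3 surface $S$ of genus ten, Beri and Manivel proved that the linear system $|\cH_3-2\delta|$ on $S^{[3]}$ is base point free and of degree two. We show that it has degree two for every smooth Mukai model $S$, and that it is base point free exactly when $S$ contains no line, conic or twisted cubic. This follows from two results on nef classes of square two on moduli spaces of $K3^{[n]}$-type, valid for every $n\ge 3$ and every Picard number: a criterion of Reider type for base points, and the computation of the degree. We also prove that on any manifold of $K3^{[n]}$-type with $n\le 5$, every ample class of square two and divisibility one is base point free.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(S,\cH)$ be a K3 surface of genus ten given by a Mukai model, that is, a smooth linear section of the adjoint variety $X_{ad}(G_2)\subset G(2,V_7)$. Three general points of $S$ span a hyperplane $V_6\subset V_7$, and $G(2,V_6)$ meets $S$ in three further points. This defines the birational involution $\varphi$ of $S^{[3]}$ studied by Beri and Manivel \cite{BM1}. For $S$ \emph{very general}, they proved that $|\cH_3-2\delta|$ is base point free, and defines a morphism of degree two whose covering involution is $\varphi$.

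The class $\cH_3-2\delta$ has Beauville--Bogomolov square two. One can ask the same questions for any nef class $L$ of square two on a hyperk\"ahler manifold $X$ of $K3^{[n]}$-type. The closest earlier results are the following.
\begin{itemize}
\item For K3 surfaces, Mayer gave a complete answer in terms of the Picard lattice \cite{mayer}.
\item O'Grady conjectured that for a \emph{general} polarized pair $(X,L)$, the map $\phi_{|L|}$ is a morphism of degree two. He gave examples in dimensions $4$, $6$ and $8$, and related them to strange duality \cite{ogrady}. For base point freeness of general polarizations see also \cite{debarre,riess,pilastro}.
\item For $L$ ample, Flapan, Macr\`i, O'Grady and Sacc\`a showed that $\phi_{|L|}$ factors through an anti-symplectic involution, and that $|L|$ always has base points if $L$ has divisibility two \cite{fmos}.
\item For $S$ very general of degree $8n-6$, Beri and Manivel extended their theorem to the class $\cH_n-2\delta$ on $S^{[n]}$, whenever it is nef \cite[Theorem 1.3]{BM2}.
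\end{itemize}

The subject of this paper is what happens for \emph{every} pair $(X,L)$, rather than for a general one. In genus ten the answer is complete.

\begin{theorem}\label{ten}\textit{(Section \ref{sec ten})}
Let $S\subset X_{ad}(G_2)$ be any smooth K3 linear section. The rational map defined by $|\cH_3-2\delta|$ has degree two onto its image, and its covering involution is $\varphi$. This linear system is base point free if and only if $S$ contains no line, no conic and no twisted cubic.
\end{theorem}

To state the general results, let $n\ge 2$ and let $\Lambda\supset H^2(X,\ZZ)$ be Markman's extended Mukai lattice \cite[Section 9]{markman-survey}. Let $v$ generate $H^2(X,\ZZ)^\perp$, let $w=c_1(L)$, and let $N\subset\Lambda$ be the lattice of Hodge classes. Thus
$$v^2=2n-2,\qquad w^2=2,\qquad (v,w)=0.$$
We say that $N$ is \emph{isotropic} if it contains a non-zero vector of square zero. This holds when $X$ is birational to a Hilbert scheme, or to any moduli space of twisted sheaves on a K3 surface. It also holds as soon as $X$ has Picard number at least four. We call a non-zero $x\in N$ an \emph{obstruction class} if
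$$x^2\ge 0,\qquad (x,w)\in\{0,1\},\qquad 0\le (x,v)\le n-1 .$$
The projection of such a class to $\langle v,w\rangle^\perp$ has square at least $-n/2$. So in divisibility one, obstruction classes exist only along finitely many explicit Heegner divisors.

\begin{theorem}\label{criterion}\textit{(Sections \ref{sec crit} and \ref{sec defo})}
Let $L$ be a nef class of square two on $X$ of $K3^{[n]}$-type. Suppose that $n\le 5$, or that $N$ is isotropic. Suppose that $|L|$ has a base point.
\begin{enumerate}
\item The lattice $N$ contains an obstruction class.
\item If $L$ is ample of divisibility one, then $n\ge 6$ and there is an obstruction class with $(x,w)=1$ and $x^2\ge 2$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{five}
On every manifold of $K3^{[n]}$-type with $n\le 5$, every ample class of square two and divisibility one is base point free.
\end{coro}

A \emph{Beauville class} is a class $x\in N$ with $x^2=0$ and $(x,w)=(x,v)=1$. It occurs for the Beauville involution. We say that $L$ \emph{contracts no divisor} if this is true of the birational morphism defined by its large multiples. For sixfolds we obtain an analogue of Mayer's theorem.

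\begin{theorem}\label{six}\textit{(Sections \ref{sec crit} and \ref{sec defo})}
Let $X$ be any manifold of $K3^{[3]}$-type, and $L$ a nef class of square two that contracts no divisor. Then $|L|$ has a base point if and only if $N$ contains a Beauville class.
\end{theorem}

On the Hilbert square of a quartic surface without lines, $\cH_2-\delta$ is ample and defines a morphism of degree six. Nothing similar happens for moduli spaces of higher dimension.

\begin{theorem}\label{degree}\textit{(Section \ref{sec degree})}
Let $n\ge 3$ and let $N$ be isotropic. If a class $L$ of square two is base point free and contracts no divisor, then $\phi_{|L|}$ has degree two onto its image. Its covering involution is anti-symplectic.
\end{theorem}

We do not know whether Corollary \ref{five} holds for all $n$, nor whether isotropy is needed in Theorem \ref{degree}. See Section \ref{sec end}.

\smallskip
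The proofs use the four-dimensional moduli space $M$ of objects of class $w$, and the theta divisor in $X\times M$. Such divisors already appear in \cite{ogrady}. In Section 2 we study a rank two sheaf on $M\times M$ introduced by Mukai and Markman \cite{mukai,markman-stab}. In Section 3 we show that a base point forces the theta class of $M$ to decompose. The use of an adjoint Fourier--Mukai functor there is borrowed from Raynaud's work on curves \cite{raynaud,popa}. Section 4 proves a Petri type theorem by analysing non-simple objects of rank two, an idea taken from Lazarsfeld and Donagi--Morrison \cite{lazarsfeld,dm}. The degree is then computed by Hodge theory. Section 5 returns to genus ten.

\section{The dual fourfold}

\subsection{Classical preliminaries}\label{sec prelim}
We put $m=n-1$, so that $v^2=2m$. The sign of $v$ plays no role in the statements, since one can replace $x$ by $-x$ or $w-x$. The class $L$ has divisibility two if and only if $v+w\in 2\Lambda$. Being nef and big, $L$ is semiample and has no higher cohomology. Moreover
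$$h^0(L)=\binom{n+2}{2},\qquad L^{2n}=\frac{(2n)!}{n!}.$$
In particular sections of multiples of $L$ extend to small deformations of $(X,L)$. So nefness and base point freeness are open conditions.

A non-zero $x\in N$ is a \emph{wall class} if $x^2\ge -2$ and $0\le (x,v)\le m$. It is \emph{divisorial} if $(x^2,(x,v))$ is $(-2,0)$, $(0,1)$ or $(0,2)$. The hyperplanes orthogonal to the wall classes cut the positive cone of $X$ into chambers, and the ample cone is one of them. The divisorial classes define the interior of the movable cone in the same way \cite[Section 12]{bayermacri}, \cite{bht,markman-survey}. Therefore:
\begin{itemize}
\item $L$ is ample if and only if no wall class is orthogonal to $w$;
\item $L$ contracts no divisor if and only if no divisorial class is orthogonal to $w$.
\end{itemize}

\begin{lemma}\label{bad}
If $L$ has divisibility two, or if $n\ge 3$ and $N$ contains a Beauville class, then $|L|$ has base points.
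\end{lemma}

\begin{proof}
Since base point freeness is open, we may deform. The first case is then in \cite{fmos}. In the second case we may assume that $L$ has divisibility one, and take a very general deformation on which the Beauville class $x$ stays algebraic. The classes $x$ and $v$ span a hyperbolic plane. By the Torelli theorem, $(X,L)$ is birational to $(S^{[n]},\cH_n-\delta)$, where $S$ has Picard number one and $\cH^2=2n$. Here $\cH$ is very ample, since twice a class of degree two would give divisibility two. The class $\cH_n-\delta$ is the pull-back of the Pl\"ucker class by the map $Z\mapsto H^0(I_Z\otimes \cH)$ to $G(2,n+2)$ \cite[Section 4.1.2]{ogrady}. Counting sections, this map is $\phi_{|L|}$. It has degree $\binom{2n}{n}$, and the Grassmannian has degree $\frac{1}{n+1}\binom{2n}{n}$. Without base points, the value of $L^{2n}$ would give $(n+1)!=\binom{2n}{n}$. This is false for $n\ge 3$.
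\end{proof}

\subsection{Two moduli spaces}\label{sec setup}
\noindent{\it Hypothesis.} Except in Section \ref{sec defo}, we assume from now on that $N$ is isotropic.

\smallskip
Then $\Lambda$ is the Mukai lattice of a twisted projective K3 surface $(S,\alpha)$ \cite[Lemma 2.6]{huybrechts}. Let $N_w=N\cap w^\perp$. A \emph{root} is a class $a\in N_w$ of square $-2$. It is \emph{odd} if $a+w\in 2\Lambda$. In that case the classes $(w\pm a)/2$ span a hyperbolic plane. So if an odd root exists we can, and do, choose $\alpha$ trivial and $w=(1,0,-1)$.

Choose $u\in N_w\otimes\RR$ with $u^\perp\cap N=\ZZ w$, and so close to $v$ that
\begin{equation}\label{close}
y\in \tfrac12 N_w,\quad y^2\ge -\tfrac52,\quad (y,u)>0\qquad\Longrightarrow\qquad (y,v)\ge 0 .
\end{equation}
This is possible because these hyperplanes $y^\perp$ are locally finite in the positive cone. We call $(y,v)$ the \emph{degree} of $y$. For the right sign of $v$, there is a stability condition $\sigma=(Z,\cP)$ in the distinguished component, with
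$$Z(x)=(w,x)+i(u,x)$$
\cite{bridgeland,hms}. It is generic for $w$. By \cite{bayermacri1}, the stable objects of class $w$ in $\cP(0)$ form a projective manifold $M$ of $K3^{[2]}$-type. Its points will be denoted $E,E'$.

Let $\tau$ be close to $\sigma$ and generic for $v$. We identify $H^2(M_\tau(v),\ZZ)$ with $v^\perp$, so that $x\in N\cap v^\perp$ has degree $(x,v(\mathrm R\Gamma(C,\cF)))$ on a curve $C$ carrying a family $\cF$. Then $w$ is nef, by the positivity lemma of \cite{bayermacri1}. The identity of $v^\perp$ is a parallel transport Hodge isometry between $X$ and $M_\tau(v)$. After composition with reflections fixing $w$, it is induced by a birational map \cite[Theorem 1.6 and Section 9]{markman-survey}. The two manifolds thus resolve the same variety $\mathrm{Proj}\bigoplus H^0(L^k)$, to which $L$ descends. None of our statements distinguishes between them, so \emph{we assume that $X=M_\tau(v)$}.

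We will work in the abelian categories
$$\cA=\cP(\tfrac12)\ \subset\ \cB=\cP(-\tfrac12,\tfrac12].$$
The points of $X$ are objects of $\cA$, and those of $M$ are objects of $\cB$. On $\cB$ the additive function $\rho(B)=(v(B),w)$ is non-negative, and vanishes exactly on $\cA$. We call it the \emph{rank}. We call $B$ \emph{torsion free} if it has no non-zero subobject in $\cA$. A torsion free object of rank one is stable, and a non-zero morphism between two such objects is injective. Recall that the class of a stable object has square at least $-2$. For $B\in\cB$, the groups $\Ext^i(B,E)$ vanish unless $0\le i\le 2$, and Riemann--Roch gives
\begin{equation}\label{RR}
\ext^1(B,E)=\rho(B)+\hom(B,E)+\hom(E,B).
\end{equation}

Let $\cU$ be the universal object on $S\times M$, which may be twisted by a Brauer class on $M$. Consider the functor
$$\Psi(B)=\mathrm Rp_{M*}\mathrm R\mathcal Hom(\cU,p_S^*B),$$
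with values in complexes of twisted sheaves on $M$. Its fiber at $E$ is $\RHom(E,B)$. The map $c_1\circ\Psi[1]$ identifies $w^\perp$ with $H^2(M,\ZZ)$ and $N_w$ with $\NS(M)$, and the class $u$ is ample \cite{bayermacri1}.

For $F\in\cA$, stability and Serre duality show that $\Ext^i(E,F)=0$ unless $i=0,1$. So the complex $\cG$ on $X\times M$ with fibers $\RHom(E,F)$ is represented by a map $G^0\to G^1$ of twisted bundles of the same rank. Its determinant is a section of $L\boxtimes\cO_M(v)$, whose zero scheme $\Theta$ is supported on the pairs with $\Hom(E,F)\ne 0$.

Finally we recall the structure of divisors on $M$ \cite{markman-survey,markman-prime}. A root is \emph{positive} if $(a,u)>0$. The \emph{simple} roots are the positive roots that bound the movable cone. They span extremal rays of the pseudo-effective cone, which they generate together with the positive cone. The prime divisors of negative square have class $a$ for $a$ simple and not odd, and class $2a$ for $a$ simple and odd. We note three consequences.
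\begin{itemize}
\item Pseudo-effective classes have non-negative degree, by \eqref{close}.
\item A simple odd root has no section.
\item A positive odd root is the sum of a simple odd root and of twice a sum of simple roots. Indeed it pairs evenly with $N_w$, and is brought to a simple root by simple reflections that lower its height.
\end{itemize}

\subsection{A sheaf of rank two}
Consider the complex on $M\times M$ with fiber $\RHom(E',E)$ at $(E',E)$. Outside the diagonal it is a rank two bundle, placed in degree one. Near the diagonal it has the form
\begin{equation}\label{local}
\cO\lra \cO^{4}\lra\cO .
\end{equation}
Both maps vanish on the diagonal, where the middle term is $T_M$. Their normal derivatives are the Kodaira--Spencer isomorphism and its Serre dual. So the only cohomology sheaves are a line bundle on the diagonal in degree two, and a twisted reflexive sheaf $\cE$ of rank two in degree one.

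In the same way $\Psi(E)$ lives in degrees one and two. The sheaf $\cE_E=H^1(\Psi(E))$ is reflexive of rank two. It is \emph{not locally free at $E$}, because the kernel of the second map in \eqref{local} is not.

For a sheaf $K$ on $M$ with the same twist as $\cE_E$, define the additive invariant
$$e(K)=-\tfrac12\,c_1(K\otimes\cE_E^\vee)\in\tfrac12N_w .$$
Thus $e(\cE_E)=0$, and $e(K)=-c_1(K)$ if $K$ is torsion. We write $\cO(-\ell)$ for a twisted line bundle with $e=\ell$.

\begin{lemma}\label{integral}
If $K$ has rank one, then $e(K)+w/2\in N$.
\end{lemma}

\begin{proof}
The Brauer class on $M$ is trivial, and we can normalize $\cU$ so that $K^{\vee\vee}=\cO_M$. Since $\alpha$ is topologically trivial, $\Psi$ acts on topological K-theory. So $c=c_1\circ\Psi[1]$ is a morphism of integral Hodge structures $\Lambda\to w^\perp$, equal to the identity on $w^\perp$. Its kernel is generated by some $x\in N$ with $(x,w)=1$. Then $2e(K)=c(w)=c(w-2x)=w-2x$.
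\end{proof}

\noindent{\it Definition.} A class $\ell\in\frac12N_w$ is \emph{admissible} if there is a saturated rank one subsheaf $P\subset\cE$ with $c_1(\cE\otimes P^{-1})=2p_1^*\ell+2p_2^*\ell'$ for some $\ell'$.

\smallskip
For $\ell$ admissible and $E$ general, we get an exact sequence
\begin{equation}\label{seq}
0\lra\cO(-\ell)\lra\cE_E\lra\cO(\ell).
\end{equation}
Conversely, suppose that $\cO(-\ell)\subset \cE_E$ for a very general $E$. There are countably many line bundles, so this holds for all $E$. A rational section of the corresponding direct image gives a rank one subsheaf of $\cE$. Saturating it, we see that \emph{$\ell$ is the sum of an admissible class and an effective class}. Here and below, effective classes may be zero.

\begin{prop}\label{admissible}
An admissible class satisfies $\ell^2\ge-\frac12$ and $(\ell,u)>0$. Hence either $2\ell$ is a positive odd root, or $\ell^2\ge\frac32$ and $\ell$ is in the positive cone.
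\end{prop}

\begin{proof}
By Lemma \ref{integral}, $\ell^2+\frac12$ is an even integer. So the second assertion follows from the first. Let $\omega$ be the symplectic form of $M$, with $(\omega,\bar\omega)=1$. We use the Fujiki relations
$$\int abcd=(a,b)(c,d)+(a,c)(b,d)+(a,d)(b,c),\qquad \int c_2(M)\,ab=30(a,b).$$

\smallskip\noindent{\it The square.} Let $q^\vee\in H^2(M)\otimes H^2(M)$ be the inverse of the Beauville--Bogomolov form. Twist $\cE$ formally so that $c_1=0$. By Grothendieck--Riemann--Roch, its Chern character is the Mukai pairing of two copies of $v(\cU)$, the first one dualized, up to a class supported on the diagonal. Hence
$$\ch_2(\cE)=\gamma\otimes 1+1\otimes\gamma-q^\vee$$
for some $\gamma\in H^4(M,\QQ)$. The derived restriction of our complex to the diagonal has cohomology $\cO,T_M,\cO$. So the class above restricts to $-c_2(M)$. Since $\int q^\vee\omega\bar\omega=25$, we get $\int\gamma\,\omega\bar\omega=-\frac52$.

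The section of $\cE\otimes P^{-1}$ vanishes on an effective six-dimensional cycle $W$. With indices denoting pull-backs,
$$[W]=(\ell_1+\ell'_2)^2-\gamma_1-\gamma_2+q^\vee .$$
The hermitian form $\langle\xi,\eta\rangle=\int_W\xi\bar\eta$ on holomorphic six-forms is positive semidefinite. For $\xi=\omega_1\omega_2^2$ and $\eta=\omega_1^2\omega_2$ we find
$$\langle\xi,\xi\rangle=2\ell^2+5,\qquad\langle\xi,\eta\rangle=4 .$$
By Cauchy--Schwarz $\ell^2>-\frac52$, so that $\ell^2\ge-\frac12$.

\smallskip\noindent{\it The sign.} Blow up the diagonal. Divided by the equation of the exceptional divisor, both maps in \eqref{local} have constant rank one. So $\cE$ extends from the complement of the diagonal to a vector bundle. Its restriction to the exceptional divisor $\PP(T_M)$ is a subbundle of $T_M/\cO(-1)$. The leading term of $P\to\cE$ along this divisor is a non-zero map
$$\cO_M(-\ell-\ell')\lra (T_M\otimes S^k\Omega_M)/S^{k-1}\Omega_M$$
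for some $k\ge 0$. The target is a direct summand of a tensor power of $T_M\simeq\Omega_M$. By Yau's theorem it is semistable of slope zero. Hence $(\ell+\ell',u)\ge 0$. Moreover $\int_Wu_1^3u_2^3\ge 0$ reads
$$u^2+2(\ell,u)(\ell',u)\ge 0 .$$
We have $(\ell,u)\ne0$ by the choice of $u$. Suppose that $(\ell,u)<0$. The two inequalities give $2(\ell,u)^2\le u^2$. By the Hodge index theorem $\ell^2\le\frac12$. So $a=-2\ell$ is a positive odd root.

In this situation we have chosen $w=(1,0,-1)$. By \cite[Theorem 1.1]{bayermacri}, $M$ and $S^{[2]}$ agree outside codimension two, and their universal families differ there by an autoequivalence or an anti-autoequivalence. So the sheaves $\cE_E$ agree up to twist. For disjoint subschemes $Z,Z'$ of length two, the map $\Ext^1(I_{Z'},I_Z)\to\Ext^1(I_{Z'},\cO_S)$ is surjective. As $Z'$ varies, source and target both have first Chern class $\delta$, half the class of the Hilbert--Chow divisor. For $E$ general we obtain
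$$0\lra\cO(-\delta/2)\lra\cE_E\lra\cO(\delta/2),$$
where $\delta$ is a simple odd root. Since $(a+\delta,u)>0$, the subsheaf $\cO(a/2)\subset\cE_E$ maps non-trivially to $\cO(\delta/2)$. So $(\delta-a)/2$ is effective, and $a=\delta$ by extremality. But then the sequence splits and $\cE_E$ is locally free, a contradiction.
\end{proof}

\section{Base points}

\subsection{Raynaud objects}
\noindent{\it Definition.} An object $F\in\cA$ is a \emph{Raynaud object} if $\Hom(E,F)\ne0$ for all $E\in M$.

\smallskip
The equation of $\Theta$ restricts to a section of $L$ on each $X\times\{E\}$. So a base point of $|L|$ is a Raynaud object. By left exactness of $\Hom(E,-)$, a Raynaud object has a Jordan--H\"older factor which is also a Raynaud object. To a Raynaud object we attach the two non-zero reflexive sheaves
$$K=H^0(\Psi(F)),\qquad K'=H^1(\Psi(F))^\vee .$$
They play symmetric roles. The derived dual takes $\sigma$ to a stability condition on $(S,\alpha^{-1})$, and replacing $\cU$ and $F$ by $\cU^\vee$ and $F^\vee[1]$ exchanges $K$ and $K'$. It replaces $\cE$ by $\cE^\vee$, with respect to which we define $e(K')$. Admissible classes are unchanged, since $\cE$ has rank two. So what we prove for $K$ also holds for $K'$.

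\begin{lemma}\label{key}
Let $K_0\subset K$ be a non-zero subsheaf. There is an object $R_0\in\cB$ such that $\Hom(R_0,B)=\Hom(K_0,H^0(\Psi(B)))$ functorially in $B\in\cB$. For all $E\in M$,
$$\hom(K_0,\cE_E)\ \ge\ \ext^1(R_0,E)\ \ge\ \rho(R_0)+1 .$$
\end{lemma}

\begin{proof}
Let $R$ be the image of $K_0$ by the left adjoint of $\Psi$, and let $R_j\in\cB$ be its cohomology objects. Since $\Psi(E)$ starts in degree one,
$$\Ext^{i}(R,E)=0\ \text{ for } i\le 0,\qquad \Ext^1(R,E)=\Hom(K_0,\cE_E).$$
The spectral sequence $\Ext^p(R_{-q},E)\Rightarrow\Ext^{p+q}(R,E)$ has three columns. As in \cite{mukai}, we use that the middle one survives. So $\Ext^1(R_j,E)$ is a subquotient of $\Ext^{1-j}(R,E)$. For $j=0$ this is the first inequality.

For $j\ge1$ we get $\Ext^1(R_j,E)=0$ for all $E$. By \eqref{RR}, $R_j\in\cA$ and $\Psi(R_j)=0$. Then $v(R_j)=c_1(\Psi(R_j)[1])=0$, and $R_j=0$. Therefore $\Hom(R_0,B)=\Hom(R,B)$ for $B\in\cB$, which is the universal property. In particular the inclusion $K_0\subset K$ factors through $H^0(\Psi(R_0))$, which thus has positive rank. So $\hom(E,R_0)\ge 1$ for all $E$, and \eqref{RR} gives the second inequality.
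\end{proof}

Call a class \emph{elementary} if it is admissible, or if it is the class of a non-zero linear system on $M$ without fixed component. In the second case its square is non-negative. Elementary classes are pseudo-effective, by Proposition \ref{admissible}.

\begin{prop}\label{decomposition}
Let $F$ be a Raynaud object. There is a decomposition
$$v(F)=b_1+\cdots+b_k+y,\qquad k\ge2,$$
where the $b_i$ are elementary and $y$ is effective, with the following property. If $k=2$, $y=0$ and $b_1,b_2$ are admissible, then $\cO(-b_1)\subset K$ and $\cO(-b_2)\subset K'$.
\end{prop}

\begin{proof}
We have $v(F)=c_1(\Psi(F)[1])=e(K)+e(K')+y_0$, where $y_0$ is the effective class of the torsion of $H^1(\Psi(F))$. We decompose $e(K)$, and $e(K')$ is treated in the same way.

Start with $K_0=K$. If $K_i\ne0$, choose $E$ very general with respect to $K_i$. Lemma \ref{key} gives a non-zero map $K_i\to\cE_E$. Let $I_i$ be its image and $K_{i+1}$ its kernel, which is reflexive. The process stops, and $e(K)=\sum e(I_i)$. If $I_i$ has rank one, then $e(I_i)$ is the sum of an admissible and an effective class. If it has rank two, then $e(I_i)$ is the class of the divisor where $I_i\to\cE_E$ degenerates.

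At the last step $I_i=K_i$ is a reflexive subsheaf of $K$. If it has rank two, it is locally free at $E$ while $\cE_E$ is not. So the degeneracy divisor passes through $E$. Since $E$ is general with respect to $K_i$, the linear system $|e(K_i)|$ has a non-zero moving part. If $K_i$ has rank one, it is a line bundle contained in $K$. In both cases the last step contributes an elementary class, and both assertions follow.
\end{proof}

By Lemma \ref{integral}, the number of admissible terms in such a decomposition is even.

\begin{lemma}\label{unique}
Let $a$ be a simple odd root, and $F$ a simple object of $\cA$. If $\cO(-a/2)\subset H^0(\Psi(F))$, then $v(F)=a$.
\end{lemma}

\begin{proof}
There is an object $A\in\cA$ of class $a$ \cite{bayermacri1}. The classes of its Jordan--H\"older factors are pseudo-effective and $a$ is extremal, so $A$ is simple. It is a Raynaud object, since otherwise the determinant of $\Psi(A)$ would give a section of $\cO_M(a)$. By extremality, the decomposition of Proposition \ref{decomposition} is $a=a/2+a/2$. So $a/2$ is admissible, and $K_0=\cO(-a/2)$ embeds in $H^0(\Psi(A))$.

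For $E$ general, \eqref{seq} and $h^0(\cO_M(a))=0$ give $\hom(K_0,\cE_E)=1$. By Lemma \ref{key}, $R_0\in\cA$ and $\ext^1(R_0,E)=1$. Moreover $R_0$ maps onto both $A$ and $F$. If $F\not\simeq A$, it maps onto $A\oplus F$. The kernel is in $\cA$, so it has no morphism to $E$, and $\Ext^1(A\oplus F,E)$ injects into $\Ext^1(R_0,E)$. But the former has dimension at least two by \eqref{RR}. Hence $F\simeq A$.
\end{proof}

\subsection{The numerical criteria}\label{sec crit}

\begin{proof}[Proof of Theorem \ref{criterion} for $N$ isotropic]
Let $F\in X$ be a base point, and decompose $v$ as in Proposition \ref{decomposition}. The terms have non-negative degrees, whose sum is $2m$. So some $b_i$ has degree at most $m$. If it is integral, it is an obstruction class. If it is admissible, then $b_i+w/2$ is an obstruction class, by Lemma \ref{integral} and Proposition \ref{admissible}. This proves (1).

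Suppose now that $L$ is ample. Then $N_w$ contains no wall class. It follows that $F$ is simple, that non-zero effective classes have degree greater than $m$, and that admissible classes have degree greater than $m/2$. The number of admissible terms is even and $k\ge 2$. So the decomposition must be
$$v=\ell+\ell',\qquad \ell,\ell'\ \text{admissible}.$$
By symmetry we may assume that $(\ell,v)\le m$ and $\cO(-\ell)\subset K$.

If $2\ell$ is a root, it is simple, because a non-simple positive odd root has degree greater than $3m$. Lemma \ref{unique} then gives $v=2\ell$, which is absurd. So $\ell^2\ge\frac32$, and $x=\ell+w/2$ is as required. Next, $\ell'^2-\ell^2=(\ell'-\ell,v)\ge0$. The class $d=\ell'-\ell=v-2\ell$ belongs to $N_w$, and
$$0\le (d,v)<m,\qquad d^2=2\ell^2+2\ell'^2-2m\ge 6-2m .$$
If $d=0$, then $v+w=2x$ and $L$ has divisibility two. Otherwise $d^2\le-4$, since $d$ is not a wall class. Hence $m\ge5$.
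\end{proof}

\begin{proof}[Proof of Theorem \ref{six} for $N$ isotropic]
One implication is Lemma \ref{bad}. Suppose that there is no Beauville class. Here $v^2=4$, and $N_w$ contains no divisorial class. So non-zero effective classes, and non-zero objects of $\cA$, have positive degree. Integral elementary classes have degree at least $3$: this is by hypothesis for isotropic ones, and by the Hodge index theorem for the others. The same theorem gives this bound for admissible classes with $\ell^2\ge\frac32$. For a positive odd root $a$, the integer $(a/2,v)$ is at least $2$, since $(a+w)/2$ is not a Beauville class.

Let $F$ be a Raynaud Jordan--H\"older factor of a base point. Its degree is at most $4$. So the decomposition of Proposition \ref{decomposition} is $v(F)=a/2+a'/2$, for two odd roots of degree $4$. Then $F$ has degree $4$, so $v(F)=v$. Moreover $a$ is simple, as it has the smallest possible degree. This contradicts Lemma \ref{unique}.
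\end{proof}

\subsection{Deformations}\label{sec defo}
In this subsection $N$ is not isotropic. Let $D$ be the germ of the deformation space of $(X,L)$. It is smooth of dimension $20$.

\begin{lemma}\label{dense}
On every germ of curve in $D$, the points whose lattice of Hodge classes is isotropic accumulate at the origin.
\end{lemma}

\begin{proof}
Let $\omega_t\in\Lambda_\CC$ be the period along the curve. The real classes orthogonal to $\omega_0$ form a space of signature $(2,20)$, which is spanned by isotropic vectors. Since the period is not constant, one of these vectors $x$ satisfies $(x,\omega_t)\not\equiv0$. Rational vectors are dense in the isotropic cone of $\Lambda_\RR$. By Hurwitz's theorem, for $x'$ rational, isotropic and close to $x$, the function $(x',\omega_t)$ has a zero close to the origin.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{criterion} and \ref{six}]
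Let $n\le5$ and suppose that $|L|$ has a base point. The moving part $L_0$ of $|L|$ is not isotropic, so $L_0^2\ge2$. Since $(L_0,L)\le 2$, the Hodge index theorem gives $L_0=L$. So the base locus has dimension at most $2n-2$.

In the total space of the family over $D$, the relative base locus is defined by $\binom{n+2}{2}$ equations. Its image in $D$ therefore has dimension at least
$$20+2n-\binom{n+2}{2}-(2n-2)=22-\binom{n+2}{2}\ge1 .$$
By Lemma \ref{dense}, there are arbitrarily small deformations of $(X,L)$ with a base point and an isotropic lattice. Ampleness is an open condition. So is the absence of obstruction classes, because their Hodge loci form a locally finite family. Theorem \ref{criterion} thus follows from the isotropic case.

For $n=3$ an obstruction class has $x^2\le\frac12+1$, so it is isotropic. Hence if $N$ is not isotropic, there is neither a Beauville class nor a base point. This completes the proof of Theorem \ref{six}.
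\end{proof}

\section{The degree}\label{sec degree}

\noindent{\it Hypothesis.} In this section we are in the situation of Theorem \ref{degree}, with the notation of Section \ref{sec setup}. So $N_w$ contains no divisorial class. By Lemma \ref{bad}, there is no Beauville class and $v+w\notin2\Lambda$.

\smallskip
We write $\omega$ for the symplectic forms of both $X$ and $M$.

\subsection{Rational curves}
Let $\Sigma\subset X$ be the closed set of objects that are not simple in $\cA$.

\begin{lemma}\label{rank}
On any subvariety of $\Sigma$, the form $\omega$ has rank at most $2n-4$.
\end{lemma}

\begin{proof}
After a generically finite base change, the Jordan--H\"older factors vary in families, with classes $v_i$. Mukai's two-form is additive in exact sequences. So its rank is at most $\sum(v_i^2+2)$. If the lemma fails, this sum is at least $v^2=\sum(v,v_i)$. Then $(v,v_i)\le v_i^2+2$ for some $i$.

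All the degrees $(v,v_j)$ are positive, by \eqref{close} and the absence of divisorial classes. If $v_i^2\le0$, the class $v_i$ is divisorial. So $v_i^2\ge2$. The class $y=v-v_i$ has $(y,v)>0$ and $(y,v_i)\le2$. Hence $y^2\ge0$. If $y^2=0$, then $y$ is divisorial. If $y^2\ge2$, the Hodge index theorem forces $y=v_i$, whereas $v$ is primitive.
\end{proof}

\begin{lemma}\label{curve}
Let $F$ be a very general point of a prime divisor $\Delta\subset X$. Then $F\notin\Sigma$, and at most one rational curve passes through $F$. If it exists, it is smooth at $F$ and disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
The form $\omega$ has rank $2n-2$ on $\Delta$, so $F\notin\Sigma$. Rational curves form countably many families, and so do those that meet $\Sigma$. Since $X$ is not uniruled, a family with a member through $F$ sweeps out $\Delta$. On the total space of such a family, $\omega$ is pulled back from the base. So the curves are leaves of the rank one foliation defined by the kernel of $\omega_{|\Delta}$. This gives uniqueness and smoothness. Moreover $\omega$ has rank $2n-2$ on every multisection, which therefore cannot map to $\Sigma$.
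\end{proof}

\begin{lemma}\label{pencil}
Let $F$ be as in Lemma \ref{curve}. Consider a pencil of morphisms $B'\to B$ in $\cB$, with $\rho(B)>0$. Suppose that all its members are injective, and that one of them has cokernel $F$. Then the cokernels define a morphism $\gamma:\PP^1\to X$ onto the rational curve through $F$, and
$$\deg\gamma^*x=(x,v(B))\qquad\text{for }x\in N\cap v^\perp .$$
In particular $\deg\gamma^*L=\rho(B)$.
\end{lemma}

\begin{proof}
The cokernels are the fibers $\cF_t\in\cA$ of the cone $\cF$ of $B'\boxtimes\cO(-1)\to B\boxtimes\cO$. By openness of stability they define a rational map, hence a morphism $\gamma$. Its image avoids $\Sigma$ by Lemma \ref{curve}. For every $t$, semicontinuity gives a non-zero map $\gamma(t)\to\cF_t$. It is an isomorphism, since $\gamma(t)$ is simple and the classes agree. The formula follows from $\mathrm R\Gamma(\PP^1,\cF)=B$, and shows that $\gamma$ is not constant.
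\end{proof}

\subsection{A Petri theorem}

\begin{prop}\label{petri}
There is an open subset $X^\circ\subset X$, whose complement has codimension at least two, with the following property. Let $F\in X^\circ$ and $E\in M$, and let $f\in\Hom(E,F)$ and $g\in\Ext^1(F,E)$ be non-zero. Then $gf\in\Ext^1(E,E)$ and $fg\in\Ext^1(F,F)$ are not both zero.
\end{prop}

\begin{proof}
The set of $F$ for which the property fails is closed. Suppose that it contains a prime divisor. Let $F$ be very general in it, with $gf=0$ and $fg=0$. The class $g$ defines a non-split extension in $\cB$,
$$0\lra E\stackrel{\iota}{\lra}V\lra F\lra0 .$$
Since $F$ is simple, $V$ is torsion free of rank two. Since $gf=0$, the map $f$ lifts to some $\tilde f:E\to V$.

\smallskip\noindent{\it Step 1. Some member of the pencil $\langle\iota,\tilde f\rangle$ is not injective.}
Otherwise Lemma \ref{pencil} gives a family $\cF$ and a map $\gamma$ with $\deg\gamma^*L=2$. The derivative of $\gamma$ at $[\iota]$ is $\pm fg=0$, and its image is smooth at $F$. So $\gamma=\gamma_0\circ s$ for a double cover $s:\PP^1\to\PP^1$. Then $\cF=s^*\cF_0\otimes\cO(k)$ for a family $\cF_0$ defining $\gamma_0$, and
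$$E=\mathrm R\Gamma(\PP^1,\cF(-1))=\mathrm R\Gamma(\PP^1,\cF_0\otimes s_*\cO(k-1)).$$
This is a direct sum of two objects of rank $\deg\gamma_0^*L=1$, which contradicts the stability of $E$.

\smallskip\noindent{\it Step 2. The object $V$ has an endomorphism of rank one.}
By Step 1 we can choose the lift $\tilde f$ so that its image $I\subset V$ has rank one. It maps onto $F$, with kernel $I'=I\cap E$, and $V$ is the push-out of $I\leftarrow I'\to E$. We have two maps $I'\to I$, the inclusion $j$ and the restriction $h$ of $\tilde f$. Suppose that they are independent. Lemma \ref{pencil} gives a map $\gamma$ with $\deg\gamma^*L=1$. It is birational onto its image, hence an immersion at $[j]$. But $g$ is the push-out of the extension class of $I$, so the derivative of $\gamma$ at $[j]$ is again $\pm fg=0$. Therefore $h=\lambda j$ for a scalar $\lambda$. The maps $\tilde f$ and $\lambda\,\mathrm{id}_I$ then glue to a non-zero map $V\to I\subset V$.

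\smallskip\noindent{\it Step 3. Two presentations of $F$.}
By Step 2 and Fitting's lemma, either $V=V_1\oplus V_2$ non-trivially, or $V$ has a non-zero endomorphism of square zero. In the latter case let $V_2\subset V_1$ be its image and its kernel. In both cases $V_1,V_2$ are subobjects of rank one. They are stable, and their classes satisfy $d_1+d_2=v+w$.

Each $V_i$ contains a torsion free quotient of $V$ of rank one. The object $E$ maps non-trivially to this quotient, which therefore has positive phase. So $V_i$ has positive phase, that is, $(d_i,u)>0$. In particular $V_i\not\subset E$. Thus $F=V_i/V_i'$, where $V_i'=V_i\cap E$ has class $d_i-v$. By stability $\Hom(V_i,V_i')=0$, and hence
$$\hom(V_i',V_i)\ge\chi(V_i',V_i)=(d_1,d_2)-1 .$$

Suppose that $(d_1,d_2)\ge3$. Lemma \ref{pencil} gives two birational parametrizations of the same curve. So $d_1-d_2$ is orthogonal to $N\cap v^\perp$, and belongs to $\ZZ v$. The numbers $(d_i,u)$ are positive with sum $(v,u)$. Hence $d_1=d_2$ and $v+w\in2\Lambda$, which is excluded.

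Suppose that $(d_1,d_2)\le2$. The classes $\ell_i=d_i-w/2$ have sum $v$, and $(\ell_1,\ell_2)\le\frac32$. By \eqref{close},
$$0\le(d_i,v)=\ell_i^2+(\ell_1,\ell_2)\le d_i^2+1 .$$
So $d_i^2\ge0$. If $d_i^2=0$, then $2\ell_i$ is divisorial or $d_i$ is a Beauville class. So $\ell_i^2\ge\frac32$ for both $i$. The Hodge index theorem forces $\ell_1=\ell_2$, and again $v+w\in2\Lambda$.
\end{proof}

\subsection{Two sheaves on the same divisor}
Let $\tilde\Theta$ be the scheme of rank one quotients of $H^1(\cG)$. It parametrizes the triples $(F,E,[g])$ with $0\ne g\in\Ext^1(F,E)$.

\begin{coro}\label{resolution}
Over $X^\circ$, the scheme $\Theta$ is a normal divisor with rational singularities. The projection $\pi:\tilde\Theta\to\Theta$ is a resolution whose fibers are projective spaces.
\end{coro}

\begin{proof}
In $\PP(G^1)$, the scheme $\tilde\Theta$ is the zero locus of a section of $(G^0)^\vee(1)$. The derivative of $G^0\to G^1$ in the direction $(\xi,\epsilon)\in\Ext^1(F,F)\oplus\Ext^1(E,E)$ induces the map $f\mapsto\xi f-f\epsilon$ from $\Hom(E,F)$ to $\Ext^1(E,F)$. By Serre duality, the section is transverse at $(F,E,[g])$ if and only if $f\mapsto(fg,gf)$ is injective. So $\tilde\Theta$ is smooth of dimension $2n+3$ over $X^\circ$. Pushing forward the Koszul complex gives $\mathrm R\pi_*\cO_{\tilde\Theta}=\cO_\Theta$, and the assertions follow.
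\end{proof}

Let $T=\langle v,w\rangle^\perp\subset\Lambda_\CC$. It is a subspace of both $H^2(X,\CC)$ and $H^2(M,\CC)$.

\begin{prop}\label{hodge}
Let $p_1,p_2:\Gamma\to X^\circ$ be \'etale morphisms with $\phi_{|L|}\circ p_1=\phi_{|L|}\circ p_2$. For every $t\in T$ with $(t,\omega)=0$,
$$p_1^*(\omega\, t)-p_2^*(\omega\, t)\in p_1^*L\cdot H^2(\Gamma,\CC).$$
\end{prop}

\begin{proof}
The divisor $\Theta$ is pulled back from $|L|^\vee\times M$. So its two pull-backs to $\Gamma\times M$ are the same divisor $i:\Theta'\hookrightarrow\Gamma\times M$. The pull-backs of $H^1(\cG)$ are twisted sheaves of rank one on $\Theta'$. They define classes $q_1,q_2\in\mathrm{Cl}(\Theta')_\QQ$, up to restrictions of classes on $\Gamma\times M$.

We claim that at each point $z$, one of $q_1\pm q_2$ is $\QQ$-Cartier. Work on an analytic neighborhood of $z$, where the twists are trivial. Corollary \ref{resolution} gives two resolutions $\pi_1,\pi_2$, and $q_j$ is the push-forward of $\cO(1)$ by $\pi_j$. Since $R^1\pi_{j*}\cO=0$, every line bundle near the projective space $\pi_j^{-1}(z)$ is a power of $\cO(1)$. So each of $q_1,q_2$ generates the local class group. Either this group is finite, or $q_2=\pm q_1$. This proves the claim.

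Let $P_\pm$ be the reflexive sheaves attached to the same, sufficiently divisible, multiple of $q_1\pm q_2$. At each point one of them is invertible, so $P_+\otimes^{\mathrm L}P_-$ is a sheaf. The complex $\mathrm Li^*i_*P_-$ has cohomology $P_-$ and $P_-(-\Theta')$. Hence, in K-theory,
$$[i_*P_+]\cdot[i_*P_-]=\big(1-[\cO(-\Theta')]\big)\cdot[i_*(P_+\otimes P_-)] .$$
Take Chern characters modulo the ideal generated by $[\Theta']$. We get $(i_*q_1)^2\equiv(i_*q_2)^2$, that is,
\begin{equation}\label{squares}
p_1^*\ch_2(\cG)^2-p_2^*\ch_2(\cG)^2\in[\Theta']\cdot H^6(\Gamma\times M,\QQ).
\end{equation}
The normalization of the twisted Chern character does not matter here, since $\cG$ has rank zero and $\ch_1(\cG)=-[\Theta]$.

By Grothendieck--Riemann--Roch, for a suitable normalization
$$\ch_2(\cG)=\gamma_X\otimes1+1\otimes\gamma_M\pm\sum_j e_j\otimes e^j ,$$
where $\gamma_X,\gamma_M$ have type $(2,2)$, and $(e_j)$, $(e^j)$ are dual bases of $T$. Multiply \eqref{squares} by $\omega t\in H^4(M)$ and integrate over $M$. We have $\int_M\gamma_M\,\omega t=0$ for reasons of type. So the Fujiki relation sends $\ch_2(\cG)^2$ to $2\omega t\in H^4(X)$. It also gives $v\,\omega t=0$ in $H^6(M)$, because these three classes are pairwise orthogonal. Since $[\Theta']=p_1^*L\otimes 1+1\otimes v$, the proposition follows.
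\end{proof}

\subsection{The covering group}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $Y$ be the normalization of the image of $\phi_{|L|}$. Let $\Gamma$ be a component of $X\times_YX$ that dominates $Y$. Shrink it so that Proposition \ref{hodge} applies and $p_1^*L$ is trivial. For $t=\omega$ we get $p_1^*\omega^2=p_2^*\omega^2$ in $H^4(\Gamma,\CC)$. Both sides are holomorphic forms on a smooth compactification, so they are equal as forms.

Put $\beta_j=p_j^*\omega$. For a tangent vector $\xi$ we have $i_\xi\beta_1\wedge\beta_1=i_\xi\beta_2\wedge\beta_2$, whence $i_\xi\beta_2\wedge i_\xi\beta_1\wedge\beta_1=0$. Since $2n\ge6$, the product with $\beta_1$ is injective on two-forms. So $i_\xi\beta_1$ and $i_\xi\beta_2$ are proportional for all $\xi$. It follows that $\beta_1$ and $\beta_2$ are proportional, and then that
\begin{equation}\label{sign}
p_1^*\omega=\pm\, p_2^*\omega .
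\end{equation}

No divisor of $X$ is contracted in $Y$. If $X\to Y$ were ramified along a divisor, there would be a non-trivial local deck transformation fixing a hypersurface. By \eqref{sign} it would be symplectic or anti-symplectic. Its fixed locus would then have even dimension, or dimension at most $n$, a contradiction. By purity, $X\to Y$ is finite and \'etale over the smooth locus of $Y$. The preimage of this locus has a complement of codimension at least two in $X$, so it is simply connected. Therefore the cover is Galois. Its group $G$ acts birationally on $X$, and multiplies $\omega$ by signs.

Let $g\in G$ be symplectic. Let $\Gamma\subset X^\circ$ be an open set, with complement of codimension at least two, on which $g$ is an open embedding into $X^\circ$. We have $H^2(\Gamma)=H^2(X)$, and the kernel of $H^4(X)\to H^4(\Gamma)$ has type $(2,2)$. Apply Proposition \ref{hodge} to $t\in T$ of type $(1,1)$, and take components of type $(3,1)$. We get
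$$\omega\,(t-g^*t)=\lambda\,\omega L\quad\text{in }H^4(X,\CC)$$
for some scalar $\lambda$. The product with $\omega$ is injective on $H^2(X)$, and $t-g^*t$ is orthogonal to $L$. So $g^*t=t$. Thus $g$ acts trivially on $H^2(X)$, and is the identity \cite[Section 4]{debarre}.

Hence $G$ has order at most two, and a non-trivial element is anti-symplectic. Finally, the degree of $\phi_{|L|}$ is upper semicontinuous in families of base point free systems. It is at least two on ample deformations, by \cite{fmos}. So $G$ has order two.
\end{proof}

\section{Back to K3 surfaces}

\subsection{Genus ten}\label{sec ten}

\begin{proof}[Proof of Theorem \ref{ten}]
A smooth Mukai model is Brill--Noether general, see \cite{mukai-bn} and \cite[Section 3]{BM1}. This means that $h^0(C)\,h^0(\cH-C)\le10$ for every class $C\ne0,\cH$. Put $d=C\cdot\cH$. By Riemann--Roch, there is no class with $d>0$ and
\begin{equation}\label{special}
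(C^2,d)=(0,\le5),\quad(2,\le8)\quad\text{or}\quad(4,9).
\end{equation}

Take $v=(1,0,-2)$. Up to signs, $\cH_3-t\delta$ corresponds to $(t,\cH,2t)$. This class is ample for small $t>0$, and equals $w$ for $t=2$. For $x=(r,C,s)$, put $j=(x,v)=2r-s$ and $k=2r+s$. Then
$$(x,\cH_3-t\delta)=d-tk,\qquad C^2=x^2+\frac{k^2-j^2}{4},\qquad k+j\equiv0 \bmod 4 .$$
We list the divisorial walls that meet the segment $0<t\le2$, the Beauville classes, and the other walls that meet $0<t<2$. Changing the sign of $x$, we may assume that $k>0$ and $d>0$. The Hodge index inequality $18\,C^2\le d^2$ leaves the following cases. The Beauville classes, for which $d=2k\pm1$, are included in the second row.

\medskip
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$(x^2,|j|)$ & Condition & $(C^2,d)$\\
\hline
$(-2,0)$ & $d\le 2k$ & $(2,\le8)$, $(14,16)$\\
$(0,1)$ & $d\le 2k+1$ & $(0,\le3)$, $(2,\le7)$, $(6,11)$, $(12,15)$, $(20,19)$\\
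$(0,2)$ & $d\le 2k$ & $(0,\le4)$, $(8,12)$\\
$(-2,1)$ & $d<2k$ & $(-2,1)$, $(0,\le5)$, $(4,9)$\\
$(-2,2)$ & $d<2k$ & $(-2,\le3)$, $(6,11)$\\
\hline
\end{tabular}
\end{center}
\medskip

Replacing $C$ by $\pm(\cH-C)$ turns $(14,16)$, $(6,11)$, $(12,15)$, $(20,19)$, $(8,12)$ into $(0,2)$, $(2,7)$, $(0,3)$, $(0,1)$, $(2,6)$. So \eqref{special} excludes every entry except $C^2=-2$ with $d\le3$.

In particular the first three rows are empty. So $\cH_3-2\delta$ lies in the interior of the movable cone, and there is no Beauville class. On a birational model of $S^{[3]}$ where this class is nef, Theorems \ref{six} and \ref{degree} show that it defines a morphism of degree two.

It follows that $|\cH_3-2\delta|$ is base point free on $S^{[3]}$ if and only if it is nef there. By the table, this holds if there is no class with $C^2=-2$ and $0<d\le3$. Conversely such a class gives the wall class $(1,C,0)$, which meets the segment at $t=d/2<2$. Such a class exists if and only if $S$ contains a smooth rational curve of degree at most three.

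It remains to identify the involution. The smooth linear sections form an irreducible family, on which $h^0(\cH_3-2\delta)=10$ is constant. The construction of $\varphi$ works in this family at the general point of every fiber \cite[Theorem 2]{BM1}. The map $\phi_{|\cH_3-2\delta|}$ is $\varphi$-invariant for $S$ very general \cite[Theorem 3]{BM1}. By specialization it is $\varphi$-invariant for every $S$.
\end{proof}

\subsection{Loose ends}\label{sec end}

\subsubsection*{Degree $8n-6$}
Suppose that $\mathrm{Pic}(S)=\ZZ\cH$ with $\cH^2=8n-6$ and $n\ge 3$, and let $L=\cH_n-2\delta$. Then $(x,w)$ is even for all $x\in N$. Moreover $N_w=\ZZ v\oplus\ZZ a$, with $a^2=-2$ and $(a,v)=1$. If $x=pv+qa$ has degree $j\in[0,m]$, then $q\equiv j \bmod 2m$, so $|q|\ge j$. Hence
$$x^2=\frac{j^2-q^2}{2m}-2q^2\le-2q^2 .$$
So there is no obstruction class, and no divisorial class in $N_w$. Thus \cite[Theorem 1.3]{BM2} is a special case of Theorems \ref{criterion} and \ref{degree}.

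\subsubsection*{What is not proved}
One would like every ample class of square two and divisibility one to be base point free, in all dimensions. For $N$ isotropic, Section \ref{sec crit} shows that a counterexample would come with a decomposition $v=\ell+\ell'$ into two admissible classes in the positive cone, with $(\ell-\ell')^2\le-4$. The first numerical possibility is $n=6$ and $\ell^2=\ell'^2=\frac32$. We have neither excluded these configurations nor found a base point among them.

The isotropy of $N$ serves only to realize $X$ as a moduli space. We removed it from Theorem \ref{criterion} for $n\le5$. For larger $n$, Lemma \ref{dense} shows that a counterexample to (1) would be an isolated one in its deformation space. We have not removed it from Theorem \ref{degree}. On the other hand, the hypothesis that $L$ contracts no divisor cannot be dropped from that theorem: for a K3 double plane, $|\cH_n|$ defines a morphism of degree $2^n$.

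\end{document}
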